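\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{noitemsep,topsep=3pt}
\usepackage{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\let\emptyset\varnothing
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tl}{\underline{t}}
\newcommand{\tu}{\overline{t}}
\newcommand{\vb}{\overline{v}}
\newcommand{\qb}{\overline{q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\term}[1]{\textit{\textbf{#1}}}

\begin{document}
\title{\textbf{Exact Screening Frontiers}}
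\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which menus are optimal for every type distribution in the comonotonic screening model of \citet{yang2026}. For every finite menu, and every compact menu with strict increasing differences, we give a necessary and sufficient condition for such optimality among stochastic mechanisms. No ordering by surplus or by incremental elasticity is assumed. The condition holds if and only if the menu maximizes profit under every distribution on three types. We also determine the exact class of welfare weights for which Yang's frontier theorem is true; it is strictly larger than the redistributive class. When the menu is compared only with deterministic mechanisms, no similar characterization exists: generalized frontiers are not necessary, no fixed number of types suffices, and robust optimality is coNP-hard to decide. We apply the results to additive bundling and to quality pricing.
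\end{abstract}
\newpage

\section{Introduction}

Firms often fix a product line before they know who will buy from it. When can they do so at no loss? \citet{yang2026} studies this question with an arbitrary allocation space $\X$ and values $v(x,t)$ that increase in a one-dimensional type $t$. He shows that a \term{surplus-elasticity frontier}, and more broadly a \term{generalized frontier}, is an optimal menu for all type distributions and all redistributive welfare weights. For optimality among stochastic mechanisms, and for his converse, he also assumes that the menu is ordered by surplus and that its upgrades are ordered by elasticity. The converse further requires a finite menu.

In this paper, we characterize robust optimality among stochastic mechanisms without these ordering assumptions. For types $s\le t$, let $g_{st}(z)$ be the lowest value that type $t$ can have for a lottery that is worth $z$ to type $s$. Thus $g_{st}(z)-z$ is the smallest rent conceded to $t$ when $s$ is given surplus $z$. We call a menu an \term{exact frontier} if:
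\begin{itemize}
\item[\textit{(i)}] lotteries over the menu attain all of these minima;
\item[\textit{(ii)}] the minima obey the \term{chain rule} $g_{rt}=g_{st}\circ g_{rs}$ for all $r<s<t$.
\end{itemize}
The chain rule says that there is no conflict between deterring one higher type and deterring another.

Every exact frontier is optimal among stochastic mechanisms for every type distribution. Conversely, a menu that is finite or has strict increasing differences, and is not an exact frontier, is strictly suboptimal for profit under some distribution with at most \term{three} types (Theorem~\ref{thm:main}). Two examples illustrate the condition.

\begin{ex}\label{ex:one}
With one good of value $v(t)>0$, we have $g_{st}(z)=z\,v(t)/v(s)$. The chain rule holds, so the good itself is an exact frontier. This is the posted-price theorem of \citet{myerson} and \citet{riley}. \qed
\end{ex}

\begin{ex}\label{ex:two}
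Take two goods with additive values $v_1(t),v_2(t)>0$. To attain $g_{st}$, one first uses the good with the smaller ratio $v_i(t)/v_i(s)$. If $v_2/v_1$ is nondecreasing, good $1$ comes first for every pair of types, and $\{\{1\},\{1,2\}\}$ is an exact frontier. If $v_2/v_1$ is not monotone, the chain rule fails. Then no finite menu, even one made of lotteries, is optimal for all distributions (Proposition~\ref{prop:additive}). \qed
\end{ex}

Our second result concerns the objective. For a distribution $F$ and welfare weights $\lambda$, let $G(t)=\int_{(t,\tu]}(1-\lambda)\dd F$ be the net cost of giving a dollar to every type above $t$. Yang's frontiers, and ours, are optimal whenever $G/F$ is nonincreasing. This covers all redistributive weights, all weights bounded above by one, and others. If $F$ is continuous and the condition fails, the frontier theorem is false already with two products (Theorem~\ref{thm:weights}).

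Our third result concerns the weaker benchmark in which the principal cannot randomize. One might hope that generalized frontiers characterize robust optimality there once the elasticity assumption is removed. They do not (Example~\ref{ex:notgen}). Moreover, no test with a bounded number of types characterizes it, and neither does any condition that can be checked in polynomial time, unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:hard}).

\paragraph{Applications.} With additive values, a finite robustly optimal menu exists exactly when the goods can be ranked by elasticity (Proposition~\ref{prop:additive}). In a quality-pricing problem in which each quality is efficient for some type, lotteries are useless for all distributions exactly when marginal surplus is log-supermodular where it is positive (Proposition~\ref{prop:quality}).

\paragraph{Related Literature.} The closest work is \citet{yang2026}. Theorem~\ref{thm:main} extends his Theorems 2 and 4 and the stochastic part of his Theorem 3. Theorem~\ref{thm:weights} extends his Theorem 1 and the deterministic part of his Theorem 3. Our sufficiency proofs follow the scheme of that paper and of \citet{yangcostly}: replace allocations while keeping the downward incentive constraints, restore monotonicity, and purify. The two-type argument also adapts his. He remarks in a footnote that ordered incremental elasticities are necessary for a surplus-ordered menu that is minimal optimal under a rich set of distributions. The new ingredients here are the chain rule, the three-type argument, the pooling argument for non-monotone weights, and the hardness construction.

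Conditions for pure or nested bundling are given by \citet{hh}, \citet{ghili}, \citet{yangnested}, and \citet{feng}. \citet{hs} solve the two-type problem with arbitrary allocations. \citet{bbhs} connect upgrade pricing to monotone marginal rates of substitution. \citet{sandmann} relates the shape of the optimal menu to the relative curvature of different types' surplus, and \citet{strausz} shows that lotteries do not help when the optimal deterministic mechanism has no bunching. Our hardness result was suggested by an analogy with critical paths under uncertain activity times \citep{chanas}.

Section~\ref{sec:model} sets up the model, Section~\ref{sec:main} states the results, and Section~\ref{sec:sketch} outlines the arguments. Section~\ref{sec:app} gives the applications and Section~\ref{sec:conc} concludes. Complete proofs are in Appendix~\ref{app}.

\section{Model}\label{sec:model}

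The allocation space $\X$ is a compact metric space containing an outside option $\emptyset$. Types lie in $\T=[\tl,\tu]$ and have a Borel distribution $F$. Type $t$ obtains $v(x,t)-p$ from allocation $x$ and payment $p$. The function $v$ is continuous, $v(\emptyset,\cdot)=0$, and $v(x,\cdot)$ is strictly increasing for $x\ne\emptyset$. Values are net of production costs and may be negative. We do not assume differentiability. For a lottery $a\in\Delta(\X)$, let $v(a,t)$ be its expected value. Let $\vb(t)=\max_x v(x,t)\ge0$.

A \term{mechanism} is a measurable map $(x,p):\T\to\X\times\mathbb{R}$ that is incentive compatible (IC) and individually rational (IR). A \term{stochastic mechanism} has $\Delta(\X)$ in place of $\X$. With $u(t)=v(x(t),t)-p(t)$, the principal maximizes
\[\E[\lambda(t)u(t)+p(t)],\]
where $\lambda$ is bounded and measurable and $\E[\lambda]\le1$. Profit maximization is the case $\lambda\equiv0$. Define
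\[G(t):=\int_{(t,\tu]}(1-\lambda)\dd F.\]
The weights are \term{admissible} if $G/F$ is nonincreasing on $\{F>0\}$. Since $G(\tu)=0$, this implies $G\ge0$. Any $\lambda\le1$ is admissible, because $G$ is then nonnegative and nonincreasing. So is any \term{redistributive} $\lambda$, meaning a nonnegative and nonincreasing one, because
\[\frac{G(t)}{F(t)}=\frac{1-\E[\lambda]}{F(t)}+\E[\lambda(s)\mid s\le t]-1.\]

A \term{menu} is a compact set $\Y\subseteq\X$ containing $\emptyset$, which we often omit when listing it. It is \term{optimal} if some mechanism with allocations in $\Y$ is best among all mechanisms. It is \term{optimal among stochastic mechanisms} if some such mechanism is best among all stochastic mechanisms. It has \term{strict increasing differences} if it can be totally ordered so that $v(y',\cdot)-v(y,\cdot)$ is strictly increasing whenever $y'$ is above $y$.

We recall the two notions of \citet{yang2026}, expressed in terms of types. When values are positive, $\Y$ is a \term{surplus-elasticity frontier} if two conditions hold. First, its non-null elements are totally ordered so that $v(y',\cdot)/v(y,\cdot)$ is at least one and strictly increasing whenever $y'$ is above $y$. Second, for every $x\in\X$ there is $y\in\Y$ such that $v(x,\cdot)/v(y,\cdot)$ is at most one and nondecreasing.

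A menu $\Y$ is a \term{generalized frontier} if it has strict increasing differences and some compact $\mathcal A\subseteq\Delta(\Y)$, totally ordered by stochastic dominance, covers every allocation. Covering means that for every $x\in\X$ and $s\in\T$, some $a\in\mathcal A$ satisfies $v(a,t)\ge v(x,t)$ for $t\le s$ and $v(a,t)\le v(x,t)$ for $t\ge s$.

\section{Main Results}\label{sec:main}

\subsection{Exact Frontiers and Robust Optimality}

For $s\le t$, define $g_{st}:[0,\vb(s)]\to[0,\vb(t)]$ by
\[g_{st}(z):=\min\{v(a,t):a\in\Delta(\X),\ v(a,s)=z\}.\]
A menu $\Y$ \term{spans} if, for all $s<t$ and all $z\in[0,\vb(s)]$, the minimum is attained in $\Delta(\Y)$. The \term{chain rule} holds if $g_{rt}=g_{st}\circ g_{rs}$ for all $r<s<t$. A menu is an \term{exact frontier} if it spans and the chain rule holds. Neither condition involves $F$ or $\lambda$.

\begin{theorem}[Characterization]\label{thm:main}
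Let $\Y$ be a menu that is finite or has strict increasing differences. The following are equivalent:
\begin{itemize}
\item[(i)] $\Y$ is an exact frontier;
\item[(ii)] $\Y$ is optimal among stochastic mechanisms for every $F$ and all admissible weights;
\item[(iii)] $\Y$ is optimal among stochastic mechanisms for profit under every $F$ with a continuous positive density;
\item[(iv)] $\Y$ is optimal among stochastic mechanisms for profit under every $F$ supported on at most three types.
\end{itemize}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) hold for every menu. If the chain rule holds, the four statements are equivalent for every menu.
\end{theorem}

The theorem separates a question about the environment from a question about the menu. If the chain rule holds, the robustly optimal menus are exactly those that span. If it fails, no finite menu and no menu with strict increasing differences is robustly optimal among stochastic mechanisms. In that case some restriction on infinite menus is unavoidable. If $\X$ is the set of all lotteries in Example~\ref{ex:two}, then $\Y=\X$ satisfies (ii) whether or not the chain rule holds. Appendix~\ref{app:infinite} shows that, for unrestricted infinite menus, no fixed number of types can replace three in (iv).

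For finite menus, the condition can be read off the upgrades.

\begin{prop}\label{prop:finite}
A finite menu is an exact frontier if and only if it contains allocations $\emptyset=y_0,y_1,\dots,y_m$, with upgrades $d_i=v(y_i,\cdot)-v(y_{i-1},\cdot)$, such that:
\begin{itemize}
\item[(a)] for each $t$ there is $m(t)$ with $v(y_{m(t)},t)=\vb(t)$ and $d_i(t)>0$ for $1\le i\le m(t)$;
\item[(b)] for all $s<t$, the ratio $d_i(t)/d_i(s)$ is nondecreasing in $i\in\{1,\dots,m(s)\}$;
\item[(c)] the rank of every $x\in\X$ is nondecreasing in $t$.
\end{itemize}
Here the rank of $x$ at $t$ is the point of $[0,m(t)]$ at which the linear interpolation of $i\mapsto v(y_i,t)$ equals $\max\{v(x,t),0\}$.
\end{prop}

Condition (b) is a weak form of Yang's ordered incremental elasticity property, and (c) is a form of his covering condition. Both are now consequences of robust optimality. They concern only the upgrades up to a type's efficient allocation, so different types may rank the products differently.

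\begin{cor}\label{cor:two}
Suppose the chain rule holds when $\Y$ itself is taken as the allocation space. Then $\Y$ is an exact frontier of $\X$ if and only if it is optimal for profit under every distribution on at most two types.
\end{cor}
\begin{proof}
Two-type optimality implies that $\Y$ spans (Lemma~\ref{lem:two} below). Then $\Y$ and $\X$ have the same maps $g_{st}$. The converse follows from Theorem~\ref{thm:main}.
\end{proof}

By Proposition~\ref{prop:finite}, the hypothesis holds for a finite menu whose upgrades are positive and ordered by elasticity. This is the setting of Theorem 4 in \citet{yang2026}.

\subsection{The Exact Range of Welfare Weights}

\begin{theorem}\label{thm:weights}
\leavevmode
\begin{itemize}
\item[(a)] For every $F$ and all admissible weights, every surplus-elasticity frontier and every generalized frontier is optimal.
\item[(b)] If $F$ is continuous and $\lambda$ is not admissible, there are smooth positive values for $x$ and $y$ such that, in $\X=\{\emptyset,x,y\}$, the menu $\{y\}$ is both a surplus-elasticity frontier and an exact frontier, but is not optimal.
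\end{itemize}
\end{theorem}

In taxation problems, $\E[\lambda]=1$. Admissibility then says that the \emph{average} weight on the types below $t$ is nonincreasing in $t$. The weights themselves may rise and fall.

\subsection{Limits of the Deterministic Benchmark}

We now compare menus only with deterministic mechanisms. The elasticity assumption in Yang's converse cannot simply be deleted.

\begin{ex}\label{ex:notgen}
Let $\T=[1,2]$ and $\X=\{\emptyset,x,y,\overline y\}$, with
\[v(x,t)=t,\qquad v(y,t)=t\big(2+\tfrac12(t-\tfrac32)^2\big),\qquad v(\overline y,t)=4t.\]
All upgrades are positive and strictly increasing. The menu $\{y,\overline y\}$ is optimal for every $F$ and all admissible weights, but it contains no generalized frontier. Appendix~\ref{app:example} verifies both claims. \qed
\end{ex}

To show that no other simple condition can work, we specify a computational problem. An \term{instance} is a finite $\X$ together with a menu, where each $v(x,\cdot)$ is piecewise polynomial of degree at most five, with rational coefficients and breakpoints. It is \term{vertical} if $\X$ is totally ordered with positive, strictly increasing, continuously differentiable upgrades.

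\begin{theorem}\label{thm:hard}
\leavevmode
\begin{itemize}
\item[(a)] Whether the menu of an instance is optimal among stochastic mechanisms for every $F$ and all admissible weights can be decided in polynomial time.
\item[(b)] Deciding whether it is optimal for profit under every $F$ is coNP-hard, even for vertical instances. The same holds for optimality under every $F$ and all redistributive weights.
\item[(c)] For every $k$, some vertical instance has a menu that is optimal for every $F$ on at most $k$ types and all redistributive weights, but is not optimal for profit under some $F$ on $k+1$ types.
\end{itemize}
\end{theorem}

\section{Proof Sketches for the Main Results}\label{sec:sketch}

By approximation, it suffices to treat distributions with finite support $t_1<\dots<t_n$ and masses $\mu_j$. Write $F_j=F(t_j)$, $G_j=G(t_j)$, and $G_0=1-\E[\lambda]$. If type $t_j$ receives $x_j$ and has utility $u_j$, the objective equals
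\begin{equation}\label{eq:obj}
\sum_{j}\mu_jv(x_j,t_j)-\sum_{j=1}^{n-1}G_j(u_{j+1}-u_j)-G_0u_1.
\end{equation}
Under increasing differences, a nondecreasing allocation rule is IC and IR when $u_1=0$ and the local downward constraints bind. Its objective is then
\begin{equation}\label{eq:virt}
\sum_j\phi_j(x_j),\qquad \phi_j(x):=(\mu_j+G_j)v(x,t_j)-G_jv(x,t_{j+1}),
\end{equation}
where the last term is absent for $j=n$.

\subsection{Sufficiency and the Pooling Lemma}

The first lemma extends the finite-type downward sufficiency theorem of \citet{yang2026} to admissible weights.

\begin{lemma}[Pooling]\label{lem:pool}
Let the weights be admissible. Let $Q$ be a finite totally ordered set, and let $W(q,t)$ have weakly increasing differences. Suppose $q_j\in Q$, $u_1\ge0$, and
\[u_k-u_j\ge W(q_j,t_k)-W(q_j,t_j)\quad\text{for all }j<k.\]
Then there is a nondecreasing $q'$ in $Q^n$, with $q'_j\le\max_{i\le j}q_i$, such that \eqref{eq:virt} at $q'$ is at least \eqref{eq:obj} at $(q,u)$, both computed with $W$ in place of $v$.
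\end{lemma}

At the first failure of monotonicity, we either raise the offending type's allocation or cap the allocations of all lower types. Admissibility ensures that one of the two moves is weakly profitable.

For Theorem~\ref{thm:main}, we apply the lemma to
\begin{equation}\label{eq:W}
W(q,t):=\max\{v(a,t):a\in\Delta(\X),\ v(a,\tu)\le q\},\qquad q\ge0.
\end{equation}
Under the chain rule, $W$ has increasing differences, and every lottery can be replaced by an index $q$ without losing surplus or tempting higher types. Spanning lets us round the resulting indices to elements of the menu.

\subsection{Necessity from Two and Three Types}

\begin{lemma}[Two Types]\label{lem:two}
A menu that is optimal for profit under every distribution on at most two types spans.
\end{lemma}

\begin{lemma}[Three Types]\label{lem:three}
Let $r<s<t$, and suppose $g_{rt}\ne g_{st}\circ g_{rs}$. If $\Y$ is optimal among stochastic mechanisms for profit under every distribution on $\{r,s,t\}$, then there are $y,y'\in\Y$ such that $d=v(y',\cdot)-v(y,\cdot)$ satisfies
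\begin{equation}\label{eq:tie}
d(r)<d(s)=d(t).
\end{equation}
\end{lemma}

From a failure of the chain rule, we construct a distribution under which all three downward constraints carry positive multipliers. Types $s$ and $t$ are then both indifferent between the contracts of $r$ and $s$, which produces the tie in \eqref{eq:tie}. Strict increasing differences rule out such a tie. A finite menu may have ties, but for fixed $r$ and $t$ it has none when $s$ is close to $r$. Since $\T$ is an interval, this local form of the chain rule propagates to all triples.

\subsection{Hardness}

Given a graph, we build a base line of products with one upgrade per vertex, and omit this line from the menu. The base line earns a small bonus for each upgrade that is first sold to a designated type. For each edge, the menu contains a rival line that does better whenever both endpoints earn their bonuses. The base line is therefore useful only if the graph has a large independent set.

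\section{Applications}\label{sec:app}

\subsection{Additive Bundling}

There are $n$ goods with continuous, positive, strictly increasing values $v_i(t)$. A bundle is worth the sum of the values of its goods.

\begin{prop}\label{prop:additive}
Some finite menu of bundles, or of lotteries over bundles, is optimal among stochastic mechanisms for profit under every $F$ if and only if the goods can be numbered so that each $v_{i+1}/v_i$ is nondecreasing. In that case $\{\{1\},\{1,2\},\dots,\{1,\dots,n\}\}$ is an exact frontier.
\end{prop}
\begin{proof}
A lottery matters only through the probability of each good. The minimizers defining $g_{st}$ are therefore the lotteries that fill the goods in increasing order of $v_i(t)/v_i(s)$. If one order works for all $s<t$, the nested menu spans and the chain rule holds.

Conversely, apply Theorem~\ref{thm:main} with the lotteries as the allocation space to obtain the chain rule. Number the goods in increasing order of $v_i(\tu)/v_i(\tl)$. The bundle $\{1,\dots,i\}$ attains $g_{\tl\tu}$, so by Lemma~\ref{lem:g}(d) it attains every $g_{st}$. Hence $v_i(t)/v_i(s)\le v_{i+1}(t)/v_{i+1}(s)$ for all $s<t$.
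\end{proof}

The sufficiency half is close to results of \citet{bbhs} and \citet{yang2026}. The necessity half says that no other finite menu can succeed where this one fails.

\subsection{Quality Pricing}

Let $\X=[0,1]$, with $0$ the outside option. Suppose $v_x$ exists, is continuous, and is strictly increasing in $t$. Suppose also that each $x\in(0,1)$ is the unique efficient quality of some type $\tau(x)$, as when $v(x,t)=tx-x^2/2$ and $\T=[0,1]$. Such qualities are not ordered by surplus.

\begin{prop}\label{prop:quality}
The menu $[0,1]$ is optimal among stochastic mechanisms for profit under every $F$ if and only if, for all $s<t$, the ratio $v_x(x,t)/v_x(x,s)$ is nondecreasing on $\{x\in(0,1):v_x(x,s)>0\}$.
\end{prop}
\begin{proof}
The menu spans and has strict increasing differences, so we need only examine the chain rule. The function $\tau$ is increasing and $v_x(x,\tau(x))=0$. Hence the set in the statement is $\{x:\tau(x)<s\}$. It is an interval $(0,x^*(s))$, possibly empty, where $x^*(s)$ is efficient for $s$ and nondecreasing in $s$. The ratio condition says that the curve $x\mapsto(v(x,s),v(x,t))$, $x\le x^*(s)$, is the graph of a convex function.

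Each $x\in(0,1)$ attains $g_{\tau(x)\tu}$, being uniquely efficient. Under the chain rule, Lemma~\ref{lem:g}(d) shows that the curve is the graph of $g_{st}$, which is convex.

Conversely, suppose the curve is convex, and extend it by the identity to negative arguments. Qualities above $x^*(s)$ lie above it, because they have a larger $v(x,t)-v(x,s)$ than any point on it. By Jensen's inequality, the curve is the graph of $g_{st}$. Thus $g_{st}(v(x,s))=v(x,t)$ for $x\le x^*(s)$, which gives the chain rule.
\end{proof}

\section{Conclusion}\label{sec:conc}

For finite menus and menus with strict increasing differences, robust optimality among stochastic mechanisms amounts to a condition on pairs of types and a chain rule on triples. The frontier theorems hold for exactly the admissible welfare weights. Against deterministic mechanisms alone, robust optimality is coNP-hard to decide. We do not characterize infinite menus without strict increasing differences in environments where the chain rule fails; there we show only that no bounded number of types suffices.

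\appendix
\section{Omitted Proofs}\label{app}

\subsection{Preliminaries}

Fix an allocation space $\mathcal Z\in\{\Y,\X,\Delta(\X)\}$, a constant $M$, and a bounded random variable $L$ with $\E[L]\le1$. Consider random valuations $\xi=v(\cdot,\theta)$, where $\theta$ is a random type. In the next lemma, $v$ may be any function that is continuous in the allocation, nondecreasing in the type, zero at $\emptyset$, and bounded in absolute value by $M$. Let $V(\xi)$ be the principal's value with allocations in $\mathcal Z$ and weights $\E[L\mid\theta]$.

\begin{lemma}\label{lem:cont}
The value $V(\xi)$ is attained, and $V(\xi_n)\to V(\xi)$ whenever $\E\|\xi_n-\xi\|_\infty\to0$.
\end{lemma}
\begin{proof}
A \emph{tariff} is a closed subset of $\mathcal Z\times[-M,M]$ containing $(\emptyset,0)$. It induces a mechanism by a measurable selection of best contracts, with ties broken toward the highest payment. Conversely, take any mechanism and raise all payments by $u(\tl)$. This preserves IC and IR and does not lower the objective. Payments are now at most $M$ by IR, and at least $-M$ by the IC constraints of $\tl$. Taking the closure of the set of contracts and adding $(\emptyset,0)$ gives a tariff with the same utilities and weakly higher payments. We may thus optimize over tariffs.

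The tariffs form a compact set in the Hausdorff metric. Each type's utility is continuous in the tariff, and its payment is upper semicontinuous. By Fatou's lemma, the maximum is attained.

For continuity, we use the discounting argument of \citet{mp}. Multiply all prices in a tariff by $1-\delta$, where $\delta\in(0,1)$. Suppose $\xi$ chooses price $p$ from the original tariff and $\xi'$ chooses price $(1-\delta)p'$ from the new one. Put $e=\|\xi-\xi'\|_\infty$. Adding the two optimality conditions gives $\delta(p'-p)\ge-2e$. The two utilities differ by at most $e+\delta M$. Hence
\[V(\xi')\ge V(\xi)-2\E[e]/\delta-\delta M-\|L\|_\infty(\E[e]+\delta M).\]
The same holds with $\xi$ and $\xi'$ exchanged. Let $\E[e]\to0$ and then $\delta\to0$.
\end{proof}

Take $L=\lambda(\theta)$ and round $\theta$ up to a fine finite grid containing $\tu$. This leaves $F$ and $G$ unchanged at the grid points, so it preserves admissibility. It also preserves nonnegativity of the weights. By Lemma~\ref{lem:cont}, \emph{optimality for all admissible weights, or for all nonnegative admissible weights, need only be proved for finitely supported $F$}. For such $F$, it suffices to impose IC and IR on the support: the other types can choose among the same contracts and the outside option.

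Say that a lottery $a$ \emph{attains} $g_{st}$ if $v(a,s)\ge0$ and $v(a,t)=g_{st}(v(a,s))$. Note that $g_{ss}$ is the identity.

\begin{lemma}\label{lem:g}
\leavevmode
\begin{itemize}
\item[(a)] For $s<t$, $g_{st}$ is convex and continuous, $g_{st}(0)=0$, and $g_{st}(z)-z$ is strictly increasing.
\item[(b)] If $s<t$, $a$ attains $g_{st}$, and $0<v(a,s)<\vb(s)$, then $a$ maximizes $v(\cdot,s)-\pi v(\cdot,t)$ over $\Delta(\X)$ for some $\pi\in(0,1)$.
\item[(c)] $g_{rt}\ge g_{st}\circ g_{rs}$ for $r\le s\le t$.
\item[(d)] Under the chain rule, a lottery that attains $g_{r\tu}$ attains $g_{st}$ whenever $r\le s\le t$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The graph of $g_{st}$ is part of the lower boundary of a compact convex planar set. So $g_{st}$ is convex and lower semicontinuous on a compact interval, and hence continuous. Monotonicity of values gives $g_{st}(0)=0$ and $g_{st}(z)>z$ for $z>0$. A convex function that vanishes at $0$ and is positive afterward is strictly increasing.

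(b) Let $1/\pi$ be a subgradient at $z=v(a,s)$. It is at least $g_{st}(z)/z>1$. Then $a$ is a maximizer among lotteries with nonnegative value to $s$. Every other lottery yields a negative number and is worse than $\emptyset$.

(c) If $v(a,r)=z$, then $v(a,t)\ge g_{st}(v(a,s))\ge g_{st}(g_{rs}(z))$.

(d) We have
\[v(a,\tu)\ge g_{t\tu}(v(a,t))\ge g_{t\tu}(g_{st}(v(a,s)))\ge g_{t\tu}(g_{st}(g_{rs}(v(a,r))))=v(a,\tu).\]
Equality holds throughout, and $g_{t\tu}$ is injective.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:pool}}

Write $W_j(q)=W(q,t_j)$, $\Delta_j(q)=W_{j+1}(q)-W_j(q)$, and $H_j=G_j/F_j$. Since $G_0u_1\ge0$, the objective \eqref{eq:obj} is at most
\[\Psi:=\sum_j\mu_jW_j(q_j)-\sum_{j=1}^{n-1}G_j(u_{j+1}-u_j).\]
First replace each $q_j$ by a maximizer of $W_j$ on $\{q\le q_j\}$. This preserves the downward constraints and does not lower $\Psi$. Afterward, each $j$ satisfies
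\begin{equation}\label{eq:P}
W_j(q_j)\ge W_j(q)\quad\text{for all }q\le q_j.
\end{equation}

Say that an assignment is at \emph{stage $i$} if:
\begin{itemize}
\item $q_1\le\dots\le q_i$, and $u_{j+1}-u_j=\Delta_j(q_j)$ for $j<i$;
\item the downward constraints hold among the types $i,\dots,n$;
\item \eqref{eq:P} holds for all $j\ge i$.
\end{itemize}
We start at stage $1$, and at stage $n$ the quantity $\Psi$ equals \eqref{eq:virt}. It remains to pass from stage $i$ to stage $i+1$ without lowering $\Psi$.

Let $\sigma=u_{i+1}-u_i-\Delta_i(q_i)\ge0$. If $q_{i+1}\ge q_i$, raise $u_1,\dots,u_i$ by $\sigma$, which gains $G_i\sigma\ge0$. Otherwise, put $D=W_{i+1}(q_i)-W_{i+1}(q_{i+1})$. By \eqref{eq:P} and increasing differences, $q_i$ maximizes $W_{i+1}$ on $\{q\le q_i\}$. In particular, $D\ge0$. Each of the following two moves leads to stage $i+1$.

\emph{Move up.} Replace $q_{i+1}$ by $q_i$ and lower $u_{i+1}$ by $\sigma$. Type $i+1$ now has the contract of type $i$, so no higher type wants to mimic it. Admissibility gives $G_{i+1}\le H_iF_{i+1}=G_i+H_i\mu_{i+1}$. Thus $\Psi$ changes by
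\[\mu_{i+1}D-(G_{i+1}-G_i)\sigma\ge\mu_{i+1}(D-H_i\sigma).\]

\emph{Move down.} Replace $q_j$ by $\min\{q_j,q_{i+1}\}$ for every $j\le i$. Reset $u_i,\dots,u_1$ so that the local downward constraints of types $2,\dots,i+1$ bind. No increment $u_{j+1}-u_j$ rises, and $u_{i+1}-u_i$ falls by at least $\sigma$. A type whose allocation changes loses surplus
\[W_j(q_j)-W_j(q_{i+1})\le W_{i+1}(q_j)-W_{i+1}(q_{i+1})\le D.\]
Thus $\Psi$ changes by at least $G_i\sigma-F_iD=F_i(H_i\sigma-D)$.

One of these two lower bounds is nonnegative. No step raises any running maximum $\max_{k\le j}q_k$, which gives the bound on $q'$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Sufficiency}

Let $\Y$ be an exact frontier. Fix a finitely supported $F$, admissible weights, and a stochastic mechanism with lotteries $a_j$ and utilities $u_j$.

\paragraph{Step 1: A one-dimensional problem.} Put $\qb(t)=g_{t\tu}(\vb(t))$. The function in \eqref{eq:W} is
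\[W(q,t)=g_{t\tu}^{-1}\big(\min\{q,\qb(t)\}\big).\]
For $s<t$, the chain rule gives $\qb(s)=g_{t\tu}(g_{st}(\vb(s)))\le\qb(t)$ and
\begin{equation}\label{eq:flow}
W(q,t)=g_{st}(W(q,s))\quad\text{for }q\le\qb(s).
\end{equation}
So $W(q,t)-W(q,s)$ is increasing on $[0,\qb(s)]$ by Lemma~\ref{lem:g}(a). It is nondecreasing beyond $\qb(s)$, where $W(\cdot,s)$ is constant. Hence $W$ has weakly increasing differences. It is also nondecreasing in $t$.

Let $q_j=g_{t_j\tu}(\max\{v(a_j,t_j),0\})\le\qb(t_j)$. Then $W(q_j,t_j)\ge v(a_j,t_j)$. By \eqref{eq:flow}, for $k>j$,
\[W(q_j,t_k)-W(q_j,t_j)\le v(a_j,t_k)-v(a_j,t_j)\le u_k-u_j.\]
(If $v(a_j,t_j)<0$, the left side is zero.) Lemma~\ref{lem:pool} yields a nondecreasing $q'$, with $q'_j\le\qb(t_j)$, whose objective \eqref{eq:virt} under $W$ is at least that of the original mechanism.

\paragraph{Step 2: Indices available in the menu.} Let
\[E(s):=\{v(y,\tu):y\in\Y\text{ attains }g_{s\tu}\}\subseteq[0,\qb(s)].\]
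This set is compact and contains $0$. By Lemma~\ref{lem:g}(d), $E(s)\subseteq E(t)$ for $s<t$. A \emph{gap} of a compact subset of $\mathbb{R}$ is a bounded component of its complement. We claim that $\qb(s)\in E(s)$, and that $W(\cdot,t)$ is affine on each gap of $E(s)$ for every $t\ge s$.

Let $C$ be the convex hull of $\{(v(y,s),v(y,\tu)):y\in\Y\}$. By spanning, the graph of $g_{s\tu}$ is the lower boundary of $C$ over $[0,\vb(s)]$. (For $s=\tu$, use that $\max_{\Y}v(\cdot,\tu)=\vb(\tu)$ by continuity.) The right endpoint of the graph is an extreme point of $C$. So is any interior point of the graph near which $g_{s\tu}$ is not affine. Extreme points of $C$ come from elements of $\Y$. This proves $\qb(s)\in E(s)$ and the claim for $t=s$.

Now mix two allocations that give the endpoints of a gap. Every such mixture attains $g_{s\tu}$, and hence attains $g_{t\tu}$ by Lemma~\ref{lem:g}(d). This proves the claim for $t>s$.

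\paragraph{Step 3: Purification.} With $\qb(t_0):=0$, let
\[E:=\bigcup_{j=1}^n\big(E(t_j)\cap[\qb(t_{j-1}),\qb(t_j)]\big).\]
Then $E$ contains $0$ and each $\qb(t_j)$, and $E\cap[0,\qb(t_j)]\subseteq E(t_j)$. Each gap of $E$ below $\qb(t_j)$ is a gap of $E(t_i)$ for some $i\le j$. Thus $W(\cdot,t)$ is affine on it for all $t\ge t_j$.

Draw one uniform $U\in[0,1]$. If $q'_j$ lies in a gap $(q^-,q^+)$ of $E$, round it up when $(q'_j-q^-)/(q^+-q^-)>U$, and down otherwise. Every realization is nondecreasing, and the expectation of \eqref{eq:virt} is unchanged. Choose a realization $q''$ that does at least as well as $q'$. Implement it under $W$ with zero utility for $t_1$ and binding local downward constraints.

Since $q''_j\in E(t_j)$, there is $y_j\in\Y$ with $v(y_j,\tu)=q''_j$ and $v(y_j,t_j)=W(q''_j,t_j)$. By \eqref{eq:W}, $v(y_j,t)\le W(q''_j,t)$ for \emph{every} $t$. Assigning $y_j$ at the same payment therefore preserves truthful payoffs and weakly lowers all deviation payoffs. This proves (i)$\Rightarrow$(ii).

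The implication (ii)$\Rightarrow$(iii) is immediate. For (iii)$\Rightarrow$(iv), approximate a three-type distribution weakly by distributions with continuous positive densities, couple them by quantiles, and apply Lemma~\ref{lem:cont} with $L=0$.

\subsubsection{Proof of Lemma~\ref{lem:two}}

Distributions on one type show that $\max_{\Y}v(\cdot,t)=\vb(t)$ for all $t$. Fix $s<t$ and give $t$ probability $\pi\in(0,1)$. By the IR constraint of $s$ and the IC constraint of $t$, assigning $x$ to $s$ and $x'$ to $t$ earns at most
\[v(x,s)-\pi v(x,t)+\pi v(x',t).\]
Choose $x$ and $x'$ to maximize this bound over $\X$, and let $d=v(x',\cdot)-v(x,\cdot)$. Then $d(t)\ge0$ and $d(s)\le\pi d(t)\le d(t)$. So the prices $v(x,s)$ and $v(x,s)+d(t)$ are IC and IR and attain the bound. Optimality of $\Y$ implies that $v(\cdot,s)-\pi v(\cdot,t)$ has the same maximum over $\Y$ as over $\Delta(\X)$.

Now fix $z\in(0,\vb(s))$, and let $a$ minimize $v(\cdot,t)$ over $\Delta(\Y)$ subject to $v(a,s)=z$. By Lemma~\ref{lem:g}(b) applied to $\Y$, the lottery $a$ maximizes $v(\cdot,s)-\pi v(\cdot,t)$ over $\Delta(\Y)$ for some $\pi\in(0,1)$. It therefore does so over $\Delta(\X)$, and so it attains $g_{st}$. The endpoints follow by continuity and compactness. \qed

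\subsubsection{Proof of Lemma~\ref{lem:three}}

In this proof, write $a(\cdot)$ for $v(a,\cdot)$. Put $R(a)=a(t)-a(s)$ and $h(z)=g_{st}(z)-z$. By Lemma~\ref{lem:g}(a) and (c), there is $z_0\in(0,\vb(r))$ with $g_{rt}(z_0)>g_{st}(g_{rs}(z_0))$.

\paragraph{Step 1: A lottery for the lowest type.} For $\theta\in(0,1)$ and $z\in[0,\vb(r)]$, let
\[f_\theta(z):=\min\{(1-\theta)a(s)+\theta a(t):a\in\Delta(\X),\ a(r)=z\}.\]
Parts (a) and (b) of Lemma~\ref{lem:g} hold for $f_\theta$, with the same proofs. Let $a_\theta$ be a minimizer at $z_0$. As $\theta\to0$, both $f_\theta(z_0)$ and $a_\theta(s)$ tend to $g_{rs}(z_0)<\vb(s)$, while $a_\theta(t)\ge g_{rt}(z_0)$. We can therefore fix $\theta$ such that
\[m:=f_\theta(z_0)<\vb(s)\qquad\text{and}\qquad R(a_\theta)>h(a_\theta(s)).\]

Let $\mathcal C$ be the set of all minimizers for $f_\theta(z)$, over $z\in[0,z_0]$. It is compact, and $a\mapsto a(r)$ maps it continuously onto $[0,z_0]$ with convex fibers. Hence it is connected. It contains $\emptyset$ and $a_\theta$, and each $a\in\mathcal C$ has $0\le a(s)\le m$. We claim that some $a\in\mathcal C$ satisfies
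\begin{equation}\label{eq:between}
h(a(s))<R(a)<h(\vb(s)).
\end{equation}
If $R(a_\theta)<h(\vb(s))$, take $a_\theta$. Otherwise, connectedness gives $a\in\mathcal C$ with $h(m)<R(a)<h(\vb(s))$.

Fix such an $a$. Since $R(a)>0$ and $f_\theta(0)=0$, we have $a(r)>0$. By the analogue of Lemma~\ref{lem:g}(b), there are $\alpha,\gamma>0$ with $\alpha+\gamma<1$ such that $a$ maximizes
\[A(a'):=a'(r)-\alpha a'(s)-\gamma a'(t)\]
over $\Delta(\X)$.

\paragraph{Step 2: A feasible mechanism.} By \eqref{eq:between}, there is a lottery $b$ that attains $g_{st}$, with $a(s)<b(s)<\vb(s)$ and $R(b)=R(a)$. By Lemma~\ref{lem:g}(b), it maximizes $B(b'):=b'(s)-\pi b'(t)$ for some $\pi\in(0,1)$. Let $c$ be efficient for $t$, and put
\[\kappa:=(b-a)(s)=(b-a)(t)>0.\]
Assign $a,b,c$ to $r,s,t$ at the prices
\[p_r=a(r),\qquad p_s=p_r+\kappa,\qquad p_t=p_s+(c-b)(t).\]
Type $r$ has zero utility and all three downward constraints bind, so IR holds. The maximizing properties of $a$ and $b$ give the three upward constraints:
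\begin{align*}
(b-a)(r)&\le(\alpha+\gamma)\kappa\le p_s-p_r,\\
(c-b)(s)&\le\pi(c-b)(t)\le p_t-p_s,\\
(c-a)(r)&\le\alpha(c-a)(s)+\gamma(c-a)(t)\le p_t-p_r.
\end{align*}
The last inequality uses $(c-a)(s)\le(c-a)(t)=p_t-p_r$, which follows from the second line, and $p_t\ge p_r$.

\paragraph{Step 3: A distribution for which it is optimal.} Let
\[\mu_r=1-\alpha-\gamma,\qquad\mu_s=\alpha(1-\pi),\qquad\mu_t=\gamma+\alpha\pi.\]
These numbers are positive and sum to one. For any stochastic mechanism with lotteries $a',b',c'$, expected utility equals
\[u_r+\alpha(u_s-u_r)+\gamma(u_t-u_r)+\alpha\pi(u_t-u_s).\]
By the IR constraint of $r$ and the three downward constraints, profit is at most
\[A(a')+\alpha B(b')+\mu_tc'(t).\]
The mechanism of Step 2 maximizes this bound and attains it. All the multipliers are positive. Hence in \emph{every} optimal mechanism, $a'$ maximizes $A$ and all three downward constraints bind. Writing $p'$ for its prices, we obtain
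\begin{equation}\label{eq:allopt}
(b'-a')(s)=(b'-a')(t)=p'_s-p'_r,\qquad(b'-a')(r)\le(\alpha+\gamma)(p'_s-p'_r).
\end{equation}

\paragraph{Step 4: Excluding pooling.} Move a small mass $\epsilon$ from $r$ to $s$. By hypothesis, some mechanism with allocations in $\Y$ is optimal for the new distribution. As in Lemma~\ref{lem:cont}, its prices $p^\epsilon$ can be bounded uniformly in $\epsilon$. It earns at least as much as the mechanism of Step 2 under the new distribution, and at most as much under $\mu$. Subtracting gives $p^\epsilon_s-p^\epsilon_r\ge\kappa$.

Let $\epsilon\to0$ along a convergent subsequence. The limit has allocations in $\Y$, is optimal under $\mu$, and has $p'_s-p'_r\ge\kappa>0$. Now \eqref{eq:allopt} gives \eqref{eq:tie}. \qed

\subsubsection{Completion of the Proof}

Assume (iv). By Lemma~\ref{lem:two}, $\Y$ spans, which proves the last sentence of the theorem. It remains to derive the chain rule. If $\Y$ has strict increasing differences, then \eqref{eq:tie} is impossible, and Lemma~\ref{lem:three} gives the chain rule.

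Suppose $\Y$ is finite. Fix $r<t$ and $z\in(0,\vb(r))$, and let
\[S:=\{s\in[r,t]:g_{st}(g_{rs}(z))=g_{rt}(z)\}.\]
Clearly $r\in S$. The next two facts imply $S=[r,t]$. The chain rule then follows by continuity in $z$; it is trivial when $\vb(r)=0$.

\emph{If $s\in S$ and $s<t$, then $S$ contains a right neighborhood of $s$.} There are finitely many differences $d=v(y',\cdot)-v(y,\cdot)$ with $y,y'\in\Y$. For $s'>s$ close enough to $s$, each of them with $d(s)<d(t)$ also has $d(s')<d(t)$. Thus \eqref{eq:tie} cannot hold for the triple $(s,s',t)$, and Lemma~\ref{lem:three} gives $g_{st}=g_{s't}\circ g_{ss'}$. By Lemma~\ref{lem:g}(c),
\[g_{rt}(z)=g_{s't}(g_{ss'}(g_{rs}(z)))\le g_{s't}(g_{rs'}(z))\le g_{rt}(z).\]
So $s'\in S$.

\emph{If $s_k\in S$ and $s_k\uparrow s$, then $s\in S$.} Let $w=g_{rs}(z)<\vb(s)$. Take $w'\in(w,\vb(s))$ and a lottery $a$ that attains $g_{st}$ with $v(a,s)=w'$. For large $k$, we have $v(a,s_k)>w\ge g_{rs_k}(z)$. Therefore
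\[g_{rt}(z)=g_{s_kt}(g_{rs_k}(z))\le g_{s_kt}(v(a,s_k))\le v(a,t)=g_{st}(w').\]
Let $w'\downarrow w$ and use Lemma~\ref{lem:g}(c). \qed

\subsection{Proof of Proposition~\ref{prop:finite}}

Assume (a)--(c), and fix $s<t$. Applying (c) to $y_{m(s)}$ gives $m(s)\le m(t)$. Let $\hat g$ interpolate linearly the points $(v(y_i,s),v(y_i,t))$ for $i\le m(s)$, and set $\hat g(z)=z$ for $z<0$. By (b), $\hat g$ is convex. By (c) and monotonicity of values, $v(x,t)\ge\hat g(v(x,s))$ for all $x$. Jensen's inequality extends this to lotteries. Thus $g_{st}=\hat g$ on $[0,\vb(s)]$, and it is attained by mixtures of adjacent $y_i$. The same mixtures work for all later pairs of types, so the chain rule holds.

Conversely, let $\Y$ be a finite exact frontier. Use $W$, $\qb$, and $E(s)$ from the proof of Theorem~\ref{thm:main}. Each $W(\cdot,s)$ is concave and piecewise linear on $[0,\infty)$. Its kinks lie in $E(s)$ and include $\qb(s)$ when $\qb(s)>0$. Let $q_1<\dots<q_m$ be the positive numbers that are kinks for some $s$, and put $q_0=0$.

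We claim that $q_i\in E(s)$ whenever $q_i\le\qb(s)$. Suppose $q_i$ is a kink of $W(\cdot,t)$. If $s\ge t$, use $E(t)\subseteq E(s)$. If $s<t$, then $W(\cdot,s)=g_{st}^{-1}\circ W(\cdot,t)$ on $[0,\qb(s)]$ by \eqref{eq:flow}. Composition with a strictly increasing concave function preserves interior kinks. So $q_i$ is a kink of $W(\cdot,s)$, which proves the claim.

For the types $s$ with $q_i\le\qb(s)$, consider the sets
\[\{y\in\Y:v(y,\tu)=q_i\text{ and }y\text{ attains }g_{s\tu}\}.\]
They are nonempty, finite, and nested, so they have a common element $y_i$. Define $m(s)$ by $q_{m(s)}=\qb(s)$. Then $v(y_i,s)=W(q_i,s)$ for $i\le m(s)$, which gives (a). Every $W(\cdot,t)$ is affine between consecutive $q_i$. By \eqref{eq:flow}, $g_{st}$ therefore interpolates linearly the points $(v(y_i,s),v(y_i,t))$ for $i\le m(s)$. Its convexity gives (b). The inequality $v(x,t)\ge g_{st}(v(x,s))$, valid when $v(x,s)\ge0$, gives (c). \qed

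\subsection{Proof of Theorem~\ref{thm:weights}}

\paragraph{Part (a).} Both kinds of frontier have strict increasing differences. Fix a finitely supported $F$ and a mechanism with allocations $x_j$. We first find lotteries $a_j\in\Delta(\Y)$, totally ordered by stochastic dominance, such that
\[v(a_j,t_j)=v(x_j,t_j)\qquad\text{and}\qquad v(a_j,t)\le v(x_j,t)\text{ for }t>t_j.\]
For a generalized frontier, they exist by definition.

For a surplus-elasticity frontier, choose a dominating element of $\Y$ for each $x_j\ne\emptyset$. List these elements in order, starting from $y_0=\emptyset$. If $y_k$ dominates $x_j$, then $v(y_i,\cdot)/v(x_j,\cdot)$ is nonincreasing for every $i\le k$, and the same holds for mixtures of these $y_i$. Let $a_j$ be the mixture of two adjacent ones that has value $v(x_j,t_j)$ at $t_j$. If $x_j=\emptyset$, let $a_j=\emptyset$.

With the original utilities, the $a_j$ satisfy all downward constraints. Lemma~\ref{lem:pool}, applied to $Q=\{a_1,\dots,a_n\}$, gives a stochastically nondecreasing rule that is at least as good. Identify $\Y$ with a compact subset of $\mathbb{R}$ through $y\mapsto v(y,\tu)-v(y,\tl)$, and couple the lotteries by their quantiles. Every realization is a nondecreasing rule in $\Y$. Since \eqref{eq:virt} is linear in the lotteries, some realization is at least as good.

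\paragraph{Part (b).} Put $H=G/F$. There are $t'<t''$ with $F(t')>0$ and $H(t')<H(t'')$. We first use step functions as values.

Suppose $H(t')<0$. Let $v(y,t)=1$ and $v(x,t)=\mathbf 1_{t>t'}$. The menu $\{y\}$ has value $1$. Offering $y$ at price $1$ and $x$ for free yields $1-G(t')>1$.

Otherwise $H(t'')>0$. Let $D=1/H(t'')$ and $\rho=D/(1+D)$, and set
\[v(y,t)=1+D\,\mathbf 1_{t>t''},\qquad v(x,t)=\rho\,\mathbf 1_{t>t'}\,v(y,t).\]
With the menu $\{y\}$, there are effectively two types. By \eqref{eq:virt}, serving the lower one contributes $F(t'')-G(t'')D=0$. So selling $y$ to everyone at price $1$ is optimal within $\{y\}$. Now also offer $x$ for free. Only the types in $(t',t'']$ strictly prefer it. Each of them pays $1$ less and gains utility $\rho$. The objective changes by
\[\rho\big(G(t'')-G(t')\big)-(1-\rho)\big(F(t'')-F(t')\big)=\rho F(t')\big(H(t'')-H(t')\big)>0.\]

In both cases, $v(y,\cdot)$ is positive and nondecreasing, and $v(x,\cdot)/v(y,\cdot)$ is nondecreasing with values in $[0,1]$. Approximate these two functions, boundedly and pointwise away from the jumps, by smooth functions with positive derivatives and values in $(0,\infty)$ and $(0,1)$, respectively. Since $F$ is continuous, Lemma~\ref{lem:cont} shows that $\{y\}$ remains suboptimal for close approximations. It is a surplus-elasticity frontier by definition, and an exact frontier by Proposition~\ref{prop:finite}. \qed

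\subsection{Verification of Example~\ref{ex:notgen}}\label{app:example}

Consider a vertical instance, a finitely supported $F$, and admissible weights. IC forces the allocation rule to be nondecreasing. Since all $G_j\ge0$, the value of a menu is the maximum of \eqref{eq:virt} over nondecreasing rules in that menu. If the menu contains the highest allocation, we may assume that the highest type receives it. We make this assumption throughout this subsection and the next.

\begin{lemma}[Rounding]\label{lem:round}
Let $x^-<x^+$, and put
\[\rho(x,t)=\frac{v(x,t)-v(x^-,t)}{v(x^+,t)-v(x^-,t)}.\]
Suppose a nondecreasing rule has $\rho(x_j,t_j)\le\rho(x_j,t_{j+1})$ whenever $x^-<x_j<x^+$. Then these $x_j$ can be replaced by $x^-$ or $x^+$ so that the rule stays nondecreasing and \eqref{eq:virt} does not fall.
\end{lemma}
\begin{proof}
The affected indices are consecutive. On them, $\rho_j:=\rho(x_j,t_j)$ is nondecreasing, and $\phi_j(x_j)\le(1-\rho_j)\phi_j(x^-)+\rho_j\phi_j(x^+)$. Draw one uniform $U$, and assign $x^+$ if $\rho_j>U$ and $x^-$ otherwise. Some realization is at least as good as the original rule.
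\end{proof}

In Example~\ref{ex:notgen}, take an optimal rule that uses $x$, and let $\tau$ be the first type receiving more than $x$. If $\tau\le3/2$, round between $\emptyset$ and $y$; the ratio $v(x,\cdot)/v(y,\cdot)$ increases on $[1,3/2]$. If $\tau>3/2$, first remove $y$ by rounding between $x$ and $\overline y$. The relevant ratio is $\frac13(1+\frac12(t-\frac32)^2)$, which increases on $[3/2,2]$. Then remove $x$ by rounding between $\emptyset$ and $\overline y$, where the ratio is constant. So $\{y,\overline y\}$ is optimal.

Suppose a subset of this menu is a generalized frontier, with covering family $\mathcal A$. If a lottery $a$ on the menu puts probability $\theta$ on $y$, then
\[\frac{v(a,t)-v(y,t)}{t}=\text{constant}-\frac{1-\theta}{2}\Big(t-\frac32\Big)^2.\]
Covering $y$ at $s=1$ therefore requires $\theta=1$, so $\mathcal A$ contains the sure lottery on $y$. The lottery that covers $x$ at $s=3/2$ has a lower value, so it lies below $y$ in stochastic dominance. It must be the equal mixture of $\emptyset$ and $y$. But $v(y,t)/2>v(x,t)$ for $t>3/2$, a contradiction.

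\subsection{Proof of Theorem~\ref{thm:hard}}

\subsubsection{Part (a)}

By Theorem~\ref{thm:main}, it suffices to check spanning and the chain rule. By Carath\'eodory's theorem, lotteries on three allocations suffice in the definition of $g_{st}$. Both conditions are therefore first-order sentences over the reals with a fixed number of variables and polynomially many polynomial inequalities of bounded degree. Choices of allocations and of polynomial pieces enter as finite conjunctions and disjunctions. Sentences of this form are decidable in polynomial time \citep{renegar}.

\subsubsection{The Construction for Parts (b) and (c)}

Given a graph on $\{1,\dots,n\}$ and an integer $1\le\kappa\le n$, deciding whether there is an independent set of size $\kappa$ is NP-complete \citep{karp}. We construct, in polynomial time, a vertical instance with two properties:
\begin{itemize}
\item[(I)] If there is an independent set of size $\kappa$, then $\Y$ is not optimal for profit under some distribution on $\kappa+1$ types.
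\item[(II)] If $\Y$ is not optimal for some finitely supported $F$ and some nonnegative admissible weights, then there is an independent set of size $\kappa$, and $F$ has at least $\kappa+1$ types.
\end{itemize}
Together with Lemma~\ref{lem:cont}, these prove (b). The graph without edges, with $n=\kappa=k$, proves (c).

Let $\T=[0,n+2]$. Using rescaled copies of $3z^2-2z^3$, choose continuously differentiable, piecewise cubic functions with values in $[0,1]$ as follows:
\begin{itemize}
\item for $1\le i\le n$, $\beta_i(i)=1$, $\beta_i(t)=0$ when $|t-i|\ge\frac14$, and $|\beta_i'|\le6$;
\item for $0\le i\le n$, $B_i(t)=1$ when $|t-i|\le\frac14$, and $B_i(t)=0$ when $|t-i|\ge\frac12$;
\item $\sigma$ is nondecreasing, vanishes on $[0,n+1]$, and has $\sigma(n+2)=1$.
\end{itemize}
Put $K=\kappa-\frac12$ and $\delta=\frac1{2n}$. Let $e_1,\dots,e_m$ list all singletons $\{i\}$ and all edges, and put $N=m+3$. Set $h_\ell=(1+\delta)\sigma$ if $e_\ell$ is a singleton, and $h_\ell=-(1+\delta)B_0$ if it is an edge.

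Values are $v(x,t)=(1+t)\hat v(x,t)$. In increasing order, the non-null allocations are a \emph{base line} $x_0^0,\dots,x_n^0$, a \emph{guard} $x^\circ$, \emph{rival lines} $x^\ell_0,\dots,x^\ell_n$ for $\ell=1,\dots,m$, and a \emph{top} $\overline x$. Their normalized values are
\begin{align*}
\hat v(x^0_j,t)&=1+\eta j+\epsilon\Big[K\sigma(t)-\sum_{i>j}\beta_i(t)\Big],\\
\hat v(x^\circ,t)&=2+14\epsilon\Big[n\sigma(t)-\int_0^t\sum_{i=1}^nB_i(s)\dd s\Big],\\
\hat v(x^\ell_j,t)&=(\ell+2)\Big(\hat v(x^0_j,t)+\epsilon\Big[h_\ell(t)+\sum_{i\in e_\ell,\ i\le j}B_i(t)\Big]\Big),\\
\hat v(\overline x,t)&=N.
\end{align*}
The menu $\Y$ consists of everything except the base line. We regard each of $\emptyset$, $x^\circ$, and $\overline x$ as a line of its own.

The parameters are chosen in the following order. Let $\epsilon C$ bound the sum of the oscillations in $t$ of the normalized upgrades between consecutive elements of $\Y$. The number $C$ can be taken polynomial in $n$ and independent of $\eta$ and $\epsilon$. Put
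\[P=2C+1,\qquad\eta=\min\Big\{\frac1{4nN},\frac{\delta}{8nP}\Big\}.\]
Finally, take $\epsilon$ to be an inverse polynomial in $n$, small enough that:
\begin{itemize}
\item $\epsilon<\min\{\eta,\ \delta/2,\ 1/7,\ 1/((n+3)P)\}$ and $(1+\epsilon/\eta)^n\le4/3$;
\item every normalized upgrade between different lines is at least $1/2$;
\item every normalized upgrade $D$ between consecutive allocations has $D+(1+t)D'>0$.
\end{itemize}
The last condition can be met because $D\ge\eta$, while $|D'|$ is at most $\epsilon$ times a polynomial in $n$. The instance is then vertical.

For a support point $t_j$, put $w(t_j)=(1+t_j)G_{j-1}$. We have $\mu_j+G_j-G_{j-1}=\lambda(t_j)\mu_j$. So an upgrade with normalized value $D$ that is first sold to type $t_j$ contributes
\begin{equation}\label{eq:upgrade}
w(t_j)D(t_j)+\sum_{i\ge j}(1+t_i)\lambda(t_i)\mu_iD(t_i)
\end{equation}
to \eqref{eq:virt}. Along the base line, the normalized upgrades are
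\[D_0=1+\epsilon\Big[K\sigma-\sum_{i=1}^n\beta_i\Big],\qquad D_i=\eta+\epsilon\beta_i\quad(1\le i\le n).\]

\subsubsection{Proof of (I)}

Let $S$ be independent with $|S|=\kappa$, and put $\omega=(1-\delta)/2$. Take $\lambda=0$ and the support $\{0\}\cup S\cup\{n+2\}$. Choose the distribution so that, up to a common positive factor,
\[w(0)=1-\epsilon\omega,\qquad w(i)=1-\epsilon P\ \ (i\in S),\qquad w(n+2)=1.\]
This is possible because $w(t)/(1+t)$ is strictly decreasing on the support. Measure gains relative to selling only $\overline x$, to type $n+2$. An upgrade $D$ first sold at $\tau$ gains $w(\tau)D(\tau)-D(n+2)$.

Assigning $x_0^0$ to type $0$ and $x^0_i$ to each $i\in S$ gains at least
\[\epsilon\big[-\omega-K+\kappa-nP(\eta+\epsilon)\big]=\epsilon\big[\delta/2-nP(\eta+\epsilon)\big]>0.\]

Now consider a rule in $\Y$. If it uses two different lines on $\{0\}\cup S$, then an upgrade of size at least $1/2$ is first sold to a type in $S$. Since $w\le1$, the gain is at most $-\epsilon P/2+\epsilon C<0$. So suppose it uses a single line there. The line $\emptyset$ gains zero. The guard and the top gain a negative amount, because $w(0)<1$ and their normalized values at $n+2$ are at least those at $0$.

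For rival line $\ell$, we have $h_\ell(0)-h_\ell(n+2)=-(1+\delta)$. Selling $x_0^\ell$ from type $0$ on therefore gains at most $(\ell+2)\epsilon[-\omega-K-1-\delta+\epsilon]$. The upgrades within the line gain at most $(\ell+2)\epsilon(\kappa+|S\cap e_\ell|)$. Since $|S\cap e_\ell|\le1$, the total is at most $(\ell+2)\epsilon(\epsilon-\delta/2)<0$. Hence $\Y$ is not optimal.

\subsubsection{Proof of (II)}

Suppose $\Y$ is not optimal, so that every optimal rule uses the base line. Take an optimal rule. Let $x^0_J$ be the highest base allocation it uses, and let $\overline\tau$ be the first type that receives an allocation above the base line.

\paragraph{Step 1: The shape of the rule.} On $[0,n+1]$, the ratio $\hat v(x^0_j,\cdot)/\hat v(x^\circ,\cdot)$ is nondecreasing. Indeed, on the support of any $\beta_i$, the logarithmic derivative of the numerator is at least $-6\epsilon/(1-\epsilon)\ge-7\epsilon$, and that of the denominator is at most $-7\epsilon$. Elsewhere, the numerator is constant and the denominator is nonincreasing. If $\overline\tau\le n+1$, Lemma~\ref{lem:round} applied to $\emptyset$ and $x^\circ$ would remove the base line. Therefore $\overline\tau>n+1$.

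On $[n+1,n+2]$, the difference $\hat v(x,\cdot)-\hat v(x^0_J,\cdot)$ is positive and nondecreasing when $x$ is the guard or a rival allocation. The difference $N-\hat v(x^0_J,\cdot)$ is positive and nonincreasing. Apply Lemma~\ref{lem:round} to $x^0_J$ and $\overline x$. After possibly raising $\overline\tau$, we obtain an optimal rule in which every type from $\overline\tau$ on receives $\overline x$.

For $0\le i\le J$, let $\tau_i$ be the first type that receives at least $x^0_i$. Put $w_i=w(\tau_i)$ and $\overline w=w(\overline\tau)$. Let $\nu$ be the measure with mass $(1+t_j)\lambda(t_j)\mu_j\ge0$ at each $t_j$. Let $m_i$ be the restriction of $\nu$ to $[\tau_i,\overline\tau)$, plus a point mass $w_i$ at $\tau_i$.

Measure gains relative to the rule that assigns $\emptyset$ below $\overline\tau$ and $\overline x$ from $\overline\tau$ on. By \eqref{eq:upgrade}, first selling an upgrade $D$ at $\tau_i$ gains $\int D\dd m_i-\overline wD(\overline\tau)$. The optimal rule gains
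\[\Phi:=\sum_{i=0}^J\Big(\int D_i\dd m_i-\overline wD_i(\overline\tau)\Big)>0,\]
and every rule in $\Y$ gains strictly less. Define
\[S:=\{1\le i\le J:\beta_i(\tau_i)>0\},\qquad\overline\sigma:=\overline w\,\sigma(\overline\tau)-\int\sigma\dd m_0.\]

\paragraph{Step 2: Comparison with the top.} Selling only $\overline x$, from $\tau_i$ on, gains $N(m_i(\T)-\overline w)<\Phi$. So the constant terms $1$ and $\eta$ of the $D_i$ contribute at most $(1+n\eta)\Phi/N<\Phi$ to $\Phi$. The terms multiplied by $\epsilon$ must therefore have a positive sum. Each $\beta_i$ vanishes at $\overline\tau$, and $\int\beta_i\dd m_i-\int\beta_i\dd m_0\le w_i\beta_i(\tau_i)$ for $1\le i\le J$. It follows that
\begin{equation}\label{eq:size}
\sum_{i\in S}w_i>K\overline\sigma.
\end{equation}

\paragraph{Step 3: Comparison with the rivals.} Replacing each $x^0_j$ by $x^\ell_j$ gives a rule in $\Y$. Its gain is $(\ell+2)(\Phi+\epsilon R_\ell)$, where
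\[R_\ell=\int h_\ell\dd m_0-\overline w\,h_\ell(\overline\tau)+\sum_{i\in e_\ell,\ i\le J}\int B_i\dd m_i.\]
This gain is less than $\Phi$, so $R_\ell<0$. For $i\in S$, we have $B_i(\tau_i)=1$. Therefore
\begin{equation}\label{eq:rival}
\sum_{i\in S\cap e_\ell}w_i<
\begin{cases}
(1+\delta)\,\overline\sigma&\text{if $e_\ell$ is a singleton},\\
(1+\delta)\,m_0([0,\frac12])&\text{if $e_\ell$ is an edge}.
\end{cases}
\end{equation}
The singleton inequalities give $\overline\sigma>0$. Together with \eqref{eq:size}, they give $|S|>K/(1+\delta)\ge\kappa-1$. Hence $|S|\ge\kappa$. The types $\tau_i$, $i\in S$, are distinct and below $\overline\tau$, so $F$ has at least $\kappa+1$ types.

\paragraph{Step 4: Independence.} For $1\le i\le J$, first selling upgrade $i$ at $\tau_{i-1}$ instead of $\tau_i$ keeps the rule nondecreasing, so it cannot raise the objective. Since $\eta\le D_i\le\eta+\epsilon$,
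\[w_{i-1}+\nu([\tau_{i-1},\tau_i))\le(1+\epsilon/\eta)\,w_i.\]
By induction, $w_0+\nu([\tau_0,\tau_i))\le(1+\epsilon/\eta)^iw_i\le\frac43w_i$. For $i\in S$, we have $\tau_i>\frac12$, and hence $w_i\ge\frac34m_0([0,\frac12])$. If both endpoints of an edge were in $S$, the left side of \eqref{eq:rival} would be at least $\frac32m_0([0,\frac12])$. This is impossible because $1+\delta\le\frac32$. So $S$ is independent. \qed

\subsection{Unrestricted Infinite Menus}\label{app:infinite}

Fix $n\ge3$ and let $\T=[0,n]$. Let $\X$ be the set of lotteries over $\emptyset,c,x_1,\dots,x_n$. Type $0$ values each of $c,x_1,\dots,x_n$ at $1$. Type $j\in\{1,\dots,n\}$ values $c$ at $c_j=2n^2+2j$, and values $x_i$ at $c_j-1-\mathbf 1_{i=j}$. Interpolate linearly between the integers. Let $\Y$ be the compact set of lotteries with at most $n-1$ points in their support.

By Carath\'eodory's theorem, any lottery can be replaced by one in $\Y$ with the same values to $n-2$ given types. So $\Y$ is optimal among stochastic mechanisms under every distribution on at most $n-2$ types.

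Now give each type $j\in\{1,\dots,n\}$ probability $\pi>0$, where $n\pi(c_n+1)\le1$, and give type $0$ the rest. Offering the uniform lottery on $x_1,\dots,x_n$ at price $1$, and $c$ at price $2+1/n$, earns $1+n\pi+\pi$.

In a mechanism with allocations in $\Y$, the lottery of type $0$ omits some $x_j$. Let $\rho$ be the probability it puts on $\emptyset$. Then $p_0\le1-\rho$, and type $j$ has utility at least $(1-\rho)(c_j-2)$. Suppose the lottery of type $j$ puts probability $\rho'$ on $\emptyset$ and $b_i$ on $x_i$, and let $\theta=\sum_ib_i$. The bound on the utility of $j$, and the constraints that other types not mimic $j$, give
\[p_j\le2+\rho c_j-\rho'c_j-\theta,\qquad p_i\le p_j+\rho'c_i+\theta+b_i\quad(i\ge1,\ i\ne j).\]
Since $\sum_i(c_i-c_j)\le c_j$, adding these yields $\sum_{i\ge1}p_i\le n(2+\rho c_j)$. Profit is thus at most
\[(1-n\pi)(1-\rho)+n\pi(2+\rho c_j)\le1+n\pi.\]
So $\Y$ is not optimal under this distribution.

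\end{document}
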